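\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}
\title{Circularly polarized photons from symmetric dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A circularly polarized photon line is regarded as evidence for asymmetric dark
matter, and the known exceptions rely on decays into charged particles. We show
that a real scalar or a Majorana fermion, produced without any asymmetry, can
emit a line with any degree of circular polarization up to 100\%, with no
charged decay products and with radiative branching ratio up to one. It only has
to mix with a nearly degenerate, shorter-lived partner. Conversely, from $CPT$
and unitarity we derive a bound on the polarization which holds for any spin,
any number of mixing states and any final-state interaction. Its dependence on
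the complex masses is optimal. Combined with stellar cooling limits, it implies
that a 3.5\,keV line from the $\gamma\gamma$ or $\gamma\nu$ decay of an isolated
particle is polarized by no more than about $10^{-7}$. Polarization of order one
requires a partner with the same mass to one part in $10^{21}$ or $10^{18}$,
respectively, whatever the primordial production mechanism. Thus a polarized
line reveals a degeneracy in the dark sector, but not necessarily an asymmetry.
\end{abstract}

\section{Introduction}

If dark matter (DM) is unstable, its two-body radiative decays produce a narrow
line in the spectra of galaxies and clusters. Sterile neutrinos decaying to
$\gamma\nu$ and axionlike particles decaying to $\gamma\gamma$ are the standard
examples. Both were much discussed after the reports of a 3.5\,keV feature
\cite{Bulbul,Boyarsky}, whose DM origin has since been challenged
\cite{Dessert}. For any line of this kind one would like to know what its
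polarization says about the particle behind it.

Bonivento, Gorbunov, Shaposhnikov and Tokareva \cite{BGST} raised this question.
Neglecting $CP$ violation, they found that symmetric DM gives an unpolarized
flux, while Dirac fermions with a number asymmetry $\eta$ give circular
polarization $|P|=|\eta|$. They proposed a polarized line as a signature of
asymmetric fermionic DM.

Later work added $CP$ violation in the decay \cite{Boehm}. Elagin, Kumar, Sandick
and Teng \cite{Elagin} argued that symmetric DM can then polarize the line only
if it also produces charged pairs. Their best case is a 1.2\,MeV scalar with
$|P|=39\%$. Its two-photon branching ratio is $3\times10^{-5}$, and the
accompanying positrons severely limit the brightness of the line. Huang, Ng and
Yuan \cite{Huang} reached almost 90\% in annihilation to $Z\gamma$ through
on-shell charged fermions. Balaji, Ramirez-Quezada and Zhou computed the effect
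for keV sterile neutrinos coupled to new light charged particles \cite{Balaji1}
and for neutrinos heavier than the $W$ boson \cite{Balaji2}. These calculations
treat particular interactions. They do not determine how strongly symmetric DM
can be polarized in general, or what a detection would prove.

Here we address both points. We construct symmetric models which attain every
value of $P$, including $P=\pm1$, without charged decay products. Their photons
are in exactly the same quantum state as those from asymmetric DM. We then prove
the general inequality
\be
\label{main}
|P|\le\kappa\sqrt{\frac{2}{B}}+2\sqrt{\frac{w}{B\Delta}}\,.
\ee
In it $B$ is the branching ratio into the line, $\kappa$ measures non-resonant
rescattering of the decay products, $w$ is the largest radiative width among the
states that mix with DM, and $\Delta$ is their distance from DM in the complex
mass plane. The mechanism of \cite{Elagin,Balaji1} belongs to the first term. For
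an X-ray line we find this term negligible, so that a measured polarization
becomes an upper limit on $\Delta$.

Several ingredients are known from other contexts. The two-state mechanism is the
resonant $CP$ violation of neutral kaons and of mixed Higgs bosons
\cite{Pilaftsis}, whose circular photon asymmetries were studied in
\cite{Choi,Ellis}. The overlap of two decaying states is limited by the
inequality of Lee and Wolfenstein \cite{LW,Wiersig}. Its many-state counterpart,
our Lemma, is a classical type of estimate in operator theory \cite{Nikolskii},
and the one-channel case is used in resonance scattering \cite{FM}. What we add
is the polarization bound with its optimality, the fully polarized symmetric DM
models, and the resulting degeneracy condition.

Section 2 gives the models and the bound for a single mass eigenstate. Section 3
extends the bound to arbitrary populations and applies it to an X-ray line.
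Section 4 comments on transitions between dark states, and Section 5 concludes.

\section{Symmetric dark matter}

We first fix the description of the decay, then go through spins 0 and 1/2, and
finally treat the general case. The decays are direct, and the DM spins are
distributed isotropically.

\subsection{Decay amplitudes}

Consider $n$ neutral states at rest, with the same spin $J$, the same $J_z$ and
close masses. A Dirac fermion or a complex boson counts as two states. Let
$\Theta$ be $CPT$ followed by the rotation through $\pi$ which restores $J_z$.
This operator is antiunitary, squares to one and reverses photon helicity. We
choose bases, both for the dark states and for the decay channels, in which
$\Theta$ is complex conjugation. Real vectors then describe self-conjugate
particles.

Let $A$ be the matrix of amplitudes for decay into outgoing channel states. It is
normalized so that a state $\psi$ decays into the channels selected by a
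projector $\Pi$ at the rate $\|\Pi A\psi\|^2$. Let $S_0$ be the unitary matrix of
non-resonant scattering among these channels. We work in the standard
Weisskopf--Wigner description \cite{WW,MW}, where $A$ and $S_0$ are constant
across the group of resonances. The states evolve with an effective Hamiltonian
$H$, and
\be
\label{frame}
H=M-\frac i2A^\dagger A\,,\qquad M=M^T=M^*\,,\qquad A=S_0A^*\,.
\ee
The last relation is Watson's theorem \cite{Watson}: $\Theta$ turns outgoing
states into incoming ones, and $S_0$ converts them back. It makes $A^\dagger A$
real, so $H^T=H$. No $CP$ symmetry is assumed, and mixing and rescattering are
kept to all orders. Exactly stable combinations decouple from $H$ and are
dropped.

Let $\Pi_+$ project on the channels of the line with right-handed photons, and
$\Pi_-=\Pi_+^*$ on those with left-handed photons. For a normalized state we
define
\be
\Gamma_\pm=\|\Pi_\pm A\psi\|^2,\qquad \Gamma=\|A\psi\|^2,\qquad
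P=\frac{\Gamma_+-\Gamma_-}{\Gamma_\gamma}\,,\qquad
B=\frac{\Gamma_\gamma}{\Gamma}\,,
\ee
where $\Gamma_\gamma$ is the full width into the line.\footnote{Usually
$\Gamma_\gamma=\Gamma_++\Gamma_-$. For $J\ge2$ there are also photon pairs of
opposite helicities, which add to $\Gamma_\gamma$ but carry no net polarization.
Our bounds use only $\Gamma_\gamma\ge\Gamma_++\Gamma_-$.}

Suppose that $S_0=1$ and there is one channel for each helicity. Then
\eqref{frame} says that the two helicity amplitudes of a self-conjugate particle
are complex conjugates of each other. Since $CP$ exchanges the two channels, a
$CP$-even particle has equal real amplitudes, and a $CP$-odd one has opposite
imaginary amplitudes.

\subsection{Scalar and pseudoscalar}

Take a real scalar $\phi$ and a real pseudoscalar $a$ with canonical kinetic
terms and
\be
\label{L}
L=-\frac{m^2}{2}(\phi^2+a^2)-2m\delta\,\phi a
-\frac{g_\phi}{4}\phi F_{\mu\nu}F^{\mu\nu}
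-\frac{g_a}{4}aF_{\mu\nu}\tilde F^{\mu\nu}+iy\,a\,\bar\xi\gamma_5\xi\,.
\ee
Here $\xi$ is an optional massless neutral fermion, the mass parameters are the
renormalized ones, and $CP$ is broken only by $\delta$. Without mixing the widths
would be
\be
\Gamma_1=\frac{g_\phi^2m^3}{64\pi}\,,\qquad
\Gamma_2=\frac{g_a^2m^3}{64\pi}\,,\qquad
\Gamma_d=\frac{y^2m}{8\pi}\,.
\ee
We take $\Gamma_1<\Gamma_2$, write $\Gamma'=\Gamma_2+\Gamma_d$ and neglect
rescattering. In the basis $(\phi,a)$ the rows of $A$ for the two photon channels
and for the dark channel are
\be
\label{rows}
A_\pm=\frac1{\sqrt2}\left(\sqrt{\Gamma_1},\ \pm i\sqrt{\Gamma_2}\right),\qquad
A_d=\left(0,\ \sqrt{\Gamma_d}\right),
\ee
so that
\be
\label{H2}
H=\begin{pmatrix}m-i\Gamma_1/2&\delta\\ \delta&m-i\Gamma'/2\end{pmatrix}.
\ee
Parametrize the mixing by a real number $r$, with $|r|<1$:
\be
\delta=\frac{r\,(\Gamma'-\Gamma_1)}{2(1+r^2)}\,.
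\ee
Substitution shows that both eigenstates have mass $m$, and
\begin{align}
\psi_\ell&=\frac{(1,\,-ir)^T}{\sqrt{1+r^2}}\,,&
\Gamma_\ell&=\frac{\Gamma_1+r^2\Gamma'}{1+r^2}\,,\\
\psi_s&=\frac{(ir,\,1)^T}{\sqrt{1+r^2}}\,,&
\Gamma_s&=\frac{\Gamma'+r^2\Gamma_1}{1+r^2}>\Gamma_\ell\,.
\end{align}

Let the early Universe produce $\phi$ and $a$ incoherently and in equal numbers.
This state is invariant under $C$, $P$ and $T$. At times
$t\gg1/(\Gamma_s-\Gamma_\ell)$ only $\psi_\ell$ is left, and it constitutes the
DM. Its helicity widths are
\be
\Gamma_\pm=\frac{\left(\sqrt{\Gamma_1}\pm r\sqrt{\Gamma_2}\right)^2}{2(1+r^2)}\,,
\ee
which gives
\be
\label{Pmodel}
P=\frac{2r\sqrt{\Gamma_1\Gamma_2}}{\Gamma_1+r^2\Gamma_2}\,,\qquad
B=\frac{\Gamma_1+r^2\Gamma_2}{\Gamma_1+r^2(\Gamma_2+\Gamma_d)}\,.
\ee
As $r$ runs between $\pm r_0$, where $r_0=\sqrt{\Gamma_1/\Gamma_2}$, the
polarization takes {\it every value in} $[-1,1]$. For $r\neq0$ the choice of
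$\Gamma_d$ gives every $B$ in $(0,1]$.

At $r=r_0$ and $y=0$ the particle decays to two right-handed photons and to
nothing else. The argument of \cite{Elagin} does not apply, because the
absorptive phase comes from the width of the partner and not from a charged loop.
Nor is the result a large asymmetry in disguise. With respect to the $U(1)$
rotating $\phi$ into $a$, the surviving state has asymmetry $2|r|/(1+r^2)$, which
is arbitrarily small for $\Gamma_1\ll\Gamma_2$.

As an example with $P=1$, take $m=7$\,keV and
\be
\label{bench}
\Gamma_1=5\times10^{-31}\,{\rm s}^{-1},\qquad
\Gamma_2=10^{-16}\,{\rm s}^{-1},\qquad
\Gamma_d=10^{-6}\,{\rm s}^{-1}.
\ee
This corresponds to $g_\phi\simeq4\times10^{-19}\,{\rm GeV}^{-1}$,
$g_a\simeq6\times10^{-12}\,{\rm GeV}^{-1}$, $y\simeq1.5\times10^{-12}$ and
$r_0\simeq7\times10^{-8}$. The line has $\Gamma_\gamma=10^{-30}\,{\rm s}^{-1}$,
and the total width is $\Gamma_\ell=5\times10^{-21}\,{\rm s}^{-1}$. The stellar
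and lifetime limits quoted in Section 3 are satisfied. The partner decays at a
temperature of about 1\,keV, when it carries less than $10^{-3}$ of the radiation
density. It leaves $\Delta N_{\rm eff}<10^{-2}$, and only $10^{-10}$ of its
energy goes into photons.

The price is the equality of the masses. If they differ by $\Delta m$, then for
small mixing $\psi_\ell\simeq(1,\varepsilon)^T$ with
$\varepsilon=\delta/(i\Gamma'/2-\Delta m)$. At $|\varepsilon|=r_0$ one finds
\be
|P|\simeq\frac{\Gamma'}{\sqrt{\Gamma'^2+4\Delta m^2}}\,.
\ee
The example thus needs $|\Delta m|\lesssim10^{-21}$\,eV, and we do not offer a
symmetry that protects this. We show below that an extreme degeneracy cannot be
avoided.

\subsection{Fermion with spin $1/2$}

Take two Majorana fermions $N_{1,2}$ with a real mass matrix whose diagonal
entries are $m$ and whose off-diagonal entries are $\delta$. Couple them to an
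active neutrino by
\be
L=\frac12\,\bar\nu_L\sigma_{\mu\nu}\left(d_1N_1+id_2N_2\right)F^{\mu\nu}+h.c.\,,
\ee
with real $d_{1,2}$. Angular momentum conservation assigns opposite photon
helicities to the channels $\gamma\nu$ and $\gamma\bar\nu$. Their amplitudes are
proportional to $(d_1,id_2)$ and $(d_1,-id_2)$. Allowing an invisible width for
$N_2$, we recover \eqref{rows} and \eqref{H2} with $\Gamma_i=d_i^2m^3/8\pi$.
Hence \eqref{Pmodel} holds, up to the sign of $P$, for Majorana sterile neutrinos
as well.

\subsection{Arbitrary spin}

We return to the general system \eqref{frame} and introduce
\be
\kappa=\big\|[\Pi_+,S_0]\big\|\,,\qquad
w=\max_{x\in\mathbb R^n,\ \|x\|=1}\|\Pi_+Ax\|^2\,.
\ee
Thus $\kappa^2$ is the largest probability that non-resonant scattering carries a
state into or out of the right-handed channels. The quantity $w$ is the largest
right-handed width of a self-conjugate combination of the dark states.

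Let $z=m-i\Gamma/2$ be the eigenvalue of $H$ belonging to the DM particle. Let
$z_j=m_j-i\Gamma_j/2$, $j=1,\dots,n-1$, be the other eigenvalues, counted with
multiplicity. Define
\be
\label{bdef}
b=\prod_j\left|\frac{z-z_j}{z-z_j^*}\right|\,,\qquad
\frac1\Delta=\sum_j\frac1{|z-z_j^*|}\,.
\ee
Note that $|z-z_j^*|^2=(m-m_j)^2+(\Gamma+\Gamma_j)^2/4$. For an isolated particle
$b=1$ and $\Delta=\infty$.

\medskip\noindent
{\it Theorem 1.}\\
Every normalized eigenvector of $H$ with eigenvalue $z$ satisfies
\be
\label{thm1}
\left|\sqrt{\Gamma_+}-\sqrt{\Gamma_-}\right|
\le\kappa\sqrt\Gamma+\sqrt{2(1-b)\,w}\,,
\ee
and consequently the inequality \eqref{main}. The coefficient $2(1-b)$ is
optimal: for any $n\ge2$ and any distinct eigenvalues in the lower half-plane,
equality in \eqref{thm1} is approached with $\kappa=0$ and $|P|\to1$.

\medskip
The proof rests on the fact that an eigenvector can be far from self-conjugate
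only if another eigenvalue is close.

\medskip\noindent
{\it Lemma.} A normalized eigenvector with eigenvalue $z$ obeys
$|\psi^T\psi|\ge b$.

\medskip\noindent
{\it Proof.} If $z$ is repeated, $b=0$ and there is nothing to show, so let $z$
be simple. For any vector $x$,
\be
\|(H-z_j^*)x\|^2-\|(H-z_j)x\|^2=\Gamma_j\|Ax\|^2\ge0\,.
\ee
Hence every factor of
\be
C=\prod_j(H-z_j)(H-z_j^*)^{-1}
\ee
has norm at most one, and $\|C\|\le1$. By the Cayley--Hamilton theorem $C$
annihilates the generalized eigenspaces of all the $z_j$. It multiplies $\psi$ by
a number of modulus $b$. So $C$ is this number times the spectral projector on
$\psi$. Because $H^T=H$, that projector is $\psi\psi^T/(\psi^T\psi)$, whose norm
is $1/|\psi^T\psi|$. Therefore $b/|\psi^T\psi|\le1$. \hfill$\square$

\medskip\noindent
{\it Proof of the bound.} Choose the phase of $\psi$ so that $\psi^T\psi\ge0$,
and write $\psi=u+iv$ with real $u$ and $v$. Then $u^Tv=0$, and the Lemma gives
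\be
\label{v}
2\|v\|^2=1-\psi^T\psi\le1-b\,.
\ee
Complex conjugation and the unitarity of $S_0$ give
$\sqrt{\Gamma_-}=\|S_0\Pi_+A^*\psi^*\|$. From $A=S_0A^*$ we have the identity
\be
\Pi_+A\psi-S_0\Pi_+A^*\psi^*=2i\,\Pi_+Av+[\Pi_+,S_0]\,A^*\psi^*\,.
\ee
The two vectors on the left have norms $\sqrt{\Gamma_+}$ and $\sqrt{\Gamma_-}$.
The two on the right have norms at most $2\|v\|\sqrt w$ and $\kappa\sqrt\Gamma$.
The triangle inequality and \eqref{v} now yield \eqref{thm1}.

Next, $|z-z_j|=|z^*-z_j^*|\ge|z-z_j^*|-\Gamma$. Each factor of $b$ therefore lies
between $1-\Gamma/|z-z_j^*|$ and 1, so $1-b\le\Gamma/\Delta$. Multiplying
\eqref{thm1} by $\sqrt{\Gamma_+}+\sqrt{\Gamma_-}\le\sqrt{2\Gamma_\gamma}$, we get
\be
\label{diff}
|\Gamma_+-\Gamma_-|\le\sqrt{2\Gamma_\gamma\Gamma}
\left(\kappa+\sqrt{2w/\Delta}\right).
\ee
Division by $\Gamma_\gamma$ gives \eqref{main}. \hfill$\square$

\medskip\noindent
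{\it Proof of optimality.} Write the monic polynomial with the prescribed zeros
as $p=p_1+ip_2$, where $p_1$ and $p_2$ have real coefficients. By the
Hermite--Biehler theorem \cite{Levin}, the zeros of $p_1$ and $p_2$ are real,
simple and interlacing. The leading coefficient of $p_2$ is positive, so
\be
F(E)\equiv\frac{2p_2(E)}{p_1(E)}=\sum_{k=1}^n\frac{q_k^2}{E-e_k}
\ee
with real $e_k$ and $q_k$. Take $S_0=1$, $M={\rm diag}(e_k)$ and a single dark
channel with amplitudes $q_k$. Then $\det(E-H)=p_1(1+iF/2)=p$, as required.

The eigenvector for $z$ is proportional to $\chi=(z-M)^{-1}q$. Since $F(z)=2i$,
\be
\chi^\dagger\chi=\frac{2\,{\rm Im}\,F(z)}{\Gamma}=\frac4\Gamma\,,\qquad
\chi^T\chi=-F'(z)\,.
\ee
Differentiating the identity
\be
\frac{2+iF(E)}{2-iF(E)}=\frac{E-z}{E-z^*}\prod_j\frac{E-z_j}{E-z_j^*}
\ee
at $E=z$ gives $|F'(z)|=4b/\Gamma$. Thus \eqref{v} is an equality, and $v\neq0$
because $b<1$.

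Now add two photon channels with amplitudes
\be
A_\pm=\sqrt w\left(\frac{v}{\|v\|}\pm i\,\frac{\|v\|}{\|u\|^2}\,u\right)^T.
\ee
As $u^Tv=0$ and $\|v\|\le\|u\|$, the maximum of $|A_+x|^2$ over real unit vectors
is indeed $w$. Moreover $A_-\psi=0$ and $|A_+\psi|^2=4w\|v\|^2=2(1-b)w$. The new
channels change $H$, its simple eigenvalues and its eigenvectors by $O(w)$. As
$w\to0$, therefore, $P\to1$ and the ratio of the two sides of \eqref{thm1} tends
to one. \hfill$\square$

\medskip
The two cases of \cite{BGST} are the endpoints of \eqref{thm1}. An isolated
particle without rescattering has $b=1$ and $\kappa=0$, hence $P=0$. A Dirac
fermion emitting one helicity has $b=0$ and $w=\Gamma_\gamma/2$, and it saturates
the bound. The model of Section 2.2 has $w=\Gamma_2/2$ and
$\Delta=(\Gamma_\ell+\Gamma_s)/2$. It approaches equality in \eqref{main} for
$\Gamma_1/\Gamma_d\ll r^2\ll r_0^2$, so the factor 2 there cannot be reduced.

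\subsection{How to distinguish?}

For isotropic spins, the state of an arriving photon is invariant under rotations
about the line of sight. It is therefore diagonal in helicity. Photons from $N$
independent decays are described by
\be
\label{state}
\rho_N=\left[\tfrac12(1+P\sigma_3)\right]^{\otimes N},\qquad
\sigma_3=|R\rangle\langle R|-|L\rangle\langle L|\,.
\ee
Asymmetric fermions give this state with $P=\pm\eta$ \cite{BGST}, and our
symmetric models give it for every $P$. No polarization measurement, on single
photons or on many at once, can separate the two. In particular, a polarized line
does not show that DM is fermionic.

The scenarios do differ in their history. Let $\kappa=0$, and let all $n$ states
be populated equally and incoherently at $t=0$. Their density matrix is then
$\varrho(t)=e^{-iHt}e^{iH^\dagger t}$, up to normalization. It satisfies
$e^{-\Gamma_{\rm sum}t}\le\varrho(t)\le1$, where
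$\Gamma_{\rm sum}=\Tr A^\dagger A$ is the sum of all the widths. The emission
rates are $\Tr(G_\pm\varrho)$ with $G_\pm=A^\dagger\Pi_\pm A$. For $\kappa=0$,
\eqref{frame} gives $G_-=G_+^*$, so $\Tr G_+=\Tr G_-$. The ratio of the two rates
is thus at most $e^{\Gamma_{\rm sum}t}$, and
\be
|P(t)|\le\tanh\left(\Gamma_{\rm sum}t/2\right).
\ee
Such a population emits a strongly polarized line only after at least one partner
has had time to decay. The products of that decay are where one should look for
the difference.

\section{Asymmetric dark matter}

In this section we drop every assumption about the initial state, which may be
asymmetric or a coherent superposition of eigenstates. We then ask what a
polarized X-ray line would establish.

\subsection{Arbitrary population}

Photons collected along a line of sight were emitted over a range of times. We
average over an interval of length $T$, which for a galactic halo is at least of
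order $1\,{\rm kpc}\simeq1.6\times10^{26}\,{\rm eV}^{-1}$. Primordial states with
lifetimes shorter than this have long since disappeared.

\medskip\noindent
{\it Theorem 2.}\\
Let the DM be in an arbitrary state built from eigenvectors $\psi_j$ with
$\Gamma_jT\le1$ and mean abundances $n_j$. Let $\Delta$ be the smallest of the
values \eqref{bdef} for these eigenvectors, and put
$B=\sum n_j\Gamma_{\gamma,j}/\sum n_j\Gamma_j$. If $\epsilon=4/(\Delta T)<1$, the
polarization of the time-averaged flux obeys
\be
\label{thm2}
|P|\le\frac1{1-\epsilon}
\left(\kappa\sqrt{\frac2B}+2\sqrt{\frac{w}{B\Delta}}+\epsilon\right).
\ee

\noindent
{\it Proof.} At the start of the interval write
$\varrho=\sum c_{jk}\psi_j\psi_k^\dagger$ with a positive semidefinite matrix
$c$. For any set of channels, with $G=A^\dagger\Pi A$, the mean emission rate is
\be
\sum_{j,k}c_{jk}\,(\psi_k^\dagger G\psi_j)\,f_{jk}\,,\qquad
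f_{jk}=\frac1T\int_0^Te^{-i(z_j-z_k^*)t}\,dt\,.
\ee
Here $n_j=c_{jj}f_{jj}$, $f_{jj}\ge1/2$ and $|f_{jk}|\le2/(|z_j-z_k^*|T)$. Put
$K_j=c_{jj}\psi_j^\dagger G\psi_j$. Positivity of $c$ and $G$ gives
$|c_{jk}\psi_k^\dagger G\psi_j|\le(K_j+K_k)/2$. The terms with $j\ne k$ therefore
sum in modulus to at most
\be
\frac2{\Delta T}\sum_jK_j\le\epsilon\sum_jK_jf_{jj}\,.
\ee
So interference changes each rate by at most a fraction $\epsilon$ of its
diagonal part. For the diagonal parts, \eqref{diff} and the Cauchy--Schwarz
inequality give
\be
\Big|\sum_jn_j(\Gamma_{+,j}-\Gamma_{-,j})\Big|\le
\left(\kappa+\sqrt{2w/\Delta}\right)
\Big(2\sum_jn_j\Gamma_{\gamma,j}\sum_kn_k\Gamma_k\Big)^{1/2}.
\ee
Combining the two estimates proves \eqref{thm2}. \hfill$\square$

\medskip
Ordinary asymmetric DM escapes this bound because its antiparticle is an exactly
degenerate partner, for which $\Delta\le\Gamma$.

\subsection{X-ray line}

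We now insert published limits for $m=7$\,keV, considering spin-0 decays to
$\gamma\gamma$ and spin-1/2 decays to $\gamma\nu$. Unlike the theorems, the
numbers below are order-of-magnitude estimates. They assume that the photon
vertices are pointlike at keV momenta, that dark states leave stars freely, and
that narrow states and continuum each obey the cooling limit separately.

{\it Branching ratio.} Even purely invisible decays are limited by cosmology to
$\Gamma<6.3\times10^{-3}\,{\rm Gyr}^{-1}\simeq2\times10^{-19}\,{\rm s}^{-1}$
\cite{Poulin}. Consider a line with $\Gamma_\gamma\ge10^{-30}\,{\rm s}^{-1}$, a
threshold about a hundred times fainter than the feature reported in
\cite{Bulbul,Boyarsky}. Then $B\ge5\times10^{-12}$. If the emitter is only a
fraction of DM, both rates are rescaled by the same factor.

{\it Radiative width.} The stellar production rate is a sum over an orthonormal
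basis of the dark states, which can be chosen to contain the state defining $w$.
Single-particle limits therefore apply to $w$. Horizontal branch stars require a
two-photon coupling $g<6.6\times10^{-11}\,{\rm GeV}^{-1}$ \cite{Ayala}. Red
giants require a dipole moment $d<1.5\times10^{-12}\mu_B$ \cite{Capozzi}, and
this limit extends to 7\,keV because the plasma frequency reaches 18\,keV
\cite{Brdar}. The corresponding widths are
$g^2m^3/64\pi\simeq7\times10^{-30}$\,eV and
$d^2m^3/8\pi\simeq3\times10^{-27}$\,eV. Rounding up,
\be
\label{wmax}
w\lesssim w_*=10^{-29}\,{\rm eV}\quad(\gamma\gamma),\qquad
w\lesssim w_*=10^{-26}\,{\rm eV}\quad(\gamma\nu).
\ee

{\it Rescattering.} For two photons the leading Standard Model contribution to
$\kappa$ is helicity-flipping light-by-light scattering. Its amplitude has
modulus $\alpha^2(s^2+t^2+u^2)/15m_e^4$ \cite{KN}. The $J=0$ element of $S_0$ is
the angular average of this divided by $16\pi$, so
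\be
\kappa_{\rm QED}=\frac{\alpha^2}{144\pi}\left(\frac m{m_e}\right)^4
\simeq4\times10^{-15}.
\ee
For $\gamma\nu$ the Standard Model amplitudes contain at least one factor
$G_Fm^2\simeq6\times10^{-16}$.

Scattering into a dark continuum cools stars. The conversion probability of a
narrow resonance integrates over energy to $2\pi$ times its radiative width. A
continuum with probability $\kappa^2$ over an energy range $D$ thus acts like a
state of radiative width $\kappa^2D/2\pi$, and
\be
\label{cont}
\kappa^2\lesssim2\pi w_*/D\,.
\ee
For $D\sim1$\,keV this gives $\kappa\lesssim10^{-14}$ in both channels. We adopt
$\kappa\lesssim10^{-13}$, which also allows new elastic helicity-flip amplitudes
twenty times larger than in QED.

{\it Result.} The first term of \eqref{thm2} is below $10^{-7}$. Hence an
isolated particle gives
\be
|P|\lesssim10^{-7},
\ee
however strongly $CP$ is violated. A much larger polarization must come from the
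other terms. For $\Delta>10^{-17}$\,eV we have $\epsilon<10^{-8}$, so
interference does not help, and we need $\Delta\lesssim4w_*/(BP^2)$. Explicitly,
\be
\label{result}
\frac\Delta m\lesssim\frac{10^{-21}}{P^2}\quad(\gamma\gamma),\qquad
\frac\Delta m\lesssim\frac{10^{-18}}{P^2}\quad(\gamma\nu).
\ee
With one partner, $\Delta$ bounds both its mass splitting from DM and half its
width. With $n-1$ partners, the nearest lies within $(n-1)\Delta$. A sharp
continuum threshold is no way out. By \eqref{cont} it enters \eqref{main} like a
partner at distance $D/\pi$, so it would have to be just as narrow and just as
close.

\section{Dark state transition models}

A line can also come from a transition to a lighter dark state $X$. Theorems 1
and 2 apply without change, with $\Pi_\pm$ projecting on $\gamma X$. For
transitions between Dirac states, a number asymmetry of the upper state was
listed in \cite{BGST} as a necessary condition for polarization. With mixing, no
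initial asymmetry is needed. Let two Majorana upper states have opposite $CP$
parities, so that one reaches a Majorana ground state by a magnetic and the other
by an electric dipole transition. By Section 2.1 their amplitudes have the form
\eqref{rows}, and a $CP$-violating mass mixing leads again to \eqref{Pmodel}.

The numbers in \eqref{result} do not carry over when $X$ is too heavy to be
produced in stars. In that case $w$ and $\kappa$ must be limited by other data.

\section{Conclusions}

Symmetric dark matter can emit a completely circularly polarized line. Two mixed
real scalars or Majorana fermions suffice, and no charged decay products are
needed. The photons are in the same state as those from asymmetric fermions, so
polarization alone establishes neither an asymmetry nor the spin of the particle.

What it does establish follows from \eqref{thm1} and \eqref{thm2}. These bounds
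hold for any spin and any number of states, and the dependence of \eqref{thm1} on
the complex masses cannot be improved. For a keV line from $\gamma\gamma$ or
$\gamma\nu$ decay, under the assumptions of Section 3.2, rescattering is far too
weak to matter. A measurable circular polarization would then show that the
emitting particle has a twin, degenerate with it to the accuracy \eqref{result}.
That twin may be its antiparticle, or it may be a state which decayed long ago.

\begin{thebibliography}{99}

\bibitem{Bulbul} E.~Bulbul et al., Astrophys.\ J.\ {\bf 789}, 13 (2014)
[arXiv:1402.2301].

\bibitem{Boyarsky} A.~Boyarsky, O.~Ruchayskiy, D.~Iakubovskyi and J.~Franse,
Phys.\ Rev.\ Lett.\ {\bf 113}, 251301 (2014) [arXiv:1402.4119].

\bibitem{Dessert} C.~Dessert, N.~L.~Rodd and B.~R.~Safdi, Science {\bf 367}, 1465
(2020) [arXiv:1812.06976].

\bibitem{BGST} W.~Bonivento, D.~Gorbunov, M.~Shaposhnikov and A.~Tokareva,
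Phys.\ Lett.\ B {\bf 765}, 127 (2017) [arXiv:1610.04532].

\bibitem{Boehm} C.~B{\oe}hm, C.~Degrande, O.~Mattelaer and A.~C.~Vincent,
JCAP {\bf 05}, 043 (2017) [arXiv:1701.02754].

\bibitem{Elagin} A.~Elagin, J.~Kumar, P.~Sandick and F.~Teng,
Phys.\ Rev.\ D {\bf 96}, 096008 (2017) [arXiv:1709.03058].

\bibitem{Huang} W.-C.~Huang, K.-W.~Ng and T.-C.~Yuan,
Phys.\ Lett.\ B {\bf 800}, 135104 (2020) [arXiv:1907.02402].

\bibitem{Balaji1} S.~Balaji, M.~Ramirez-Quezada and Y.-L.~Zhou,
JHEP {\bf 04}, 178 (2020) [arXiv:1910.08558].

\bibitem{Balaji2} S.~Balaji, M.~Ramirez-Quezada and Y.-L.~Zhou,
JHEP {\bf 12}, 090 (2020) [arXiv:2008.12795].

\bibitem{Pilaftsis} A.~Pilaftsis, Nucl.\ Phys.\ B {\bf 504}, 61 (1997)
[hep-ph/9702393].

\bibitem{Choi} S.~Y.~Choi, J.~Kalinowski, Y.~Liao and P.~M.~Zerwas,
Eur.\ Phys.\ J.\ C {\bf 40}, 555 (2005) [hep-ph/0407347].

\bibitem{Ellis} J.~Ellis, J.~S.~Lee and A.~Pilaftsis,
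Nucl.\ Phys.\ B {\bf 718}, 247 (2005) [hep-ph/0411379].

\bibitem{LW} T.~D.~Lee and L.~Wolfenstein, Phys.\ Rev.\ {\bf 138}, B1490 (1965).

\bibitem{Wiersig} J.~Wiersig, Phys.\ Rev.\ Research {\bf 1}, 033182 (2019)
[arXiv:1909.13547].

\bibitem{Nikolskii} N.~K.~Nikol'skii, ``Treatise on the Shift Operator,''
Springer (1986).

\bibitem{FM} Y.~V.~Fyodorov and B.~Mehlig, Phys.\ Rev.\ E {\bf 66}, 045202
(2002).

\bibitem{WW} V.~Weisskopf and E.~Wigner, Z.\ Phys.\ {\bf 63}, 54 (1930).

\bibitem{MW} C.~Mahaux and H.~A.~Weidenm\"uller, ``Shell-Model Approach to
Nuclear Reactions,'' North-Holland (1969).

\bibitem{Watson} K.~M.~Watson, Phys.\ Rev.\ {\bf 95}, 228 (1954).

\bibitem{Levin} B.~Ya.~Levin, ``Distribution of Zeros of Entire Functions,''
American Mathematical Society (1980), Chapter VII.

\bibitem{Poulin} V.~Poulin, P.~D.~Serpico and J.~Lesgourgues,
JCAP {\bf 08}, 036 (2016) [arXiv:1606.02073].

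\bibitem{Ayala} A.~Ayala, I.~Dom\'inguez, M.~Giannotti, A.~Mirizzi and
O.~Straniero, Phys.\ Rev.\ Lett.\ {\bf 113}, 191302 (2014) [arXiv:1406.6053].

\bibitem{Capozzi} F.~Capozzi and G.~Raffelt, Phys.\ Rev.\ D {\bf 102}, 083007
(2020) [arXiv:2007.03694].

\bibitem{Brdar} V.~Brdar, A.~Greljo, J.~Kopp and T.~Opferkuch,
JCAP {\bf 01}, 039 (2021) [arXiv:2007.15563].

\bibitem{KN} R.~Karplus and M.~Neuman, Phys.\ Rev.\ {\bf 83}, 776 (1951).

\end{thebibliography}
\end{document}
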